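\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Adjoint forms and generic identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 14E05, 15A69}
\keywords{Identifiability, tangential projections, second fundamental form,
Segre--Veronese varieties}

\begin{abstract}
We give a short and elementary proof of the theorem of Casarotti and Mella
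on the non identifiability of general partially symmetric tensors. It
consists in pulling back one differential form by the inverse of a
tangential projection. Their assumption on the generic rank is not needed,
and the only exceptions are the classical ones of Sylvester and Hilbert.
\end{abstract}

\maketitle

\section{Introduction}

A tensor is \emph{identifiable} if its shortest expression as a sum of
tensors of rank one is unique up to order. In applications this is what
gives a meaning to the summands, see \cite{KB}. Over the complex numbers a
general tensor of a given format is seldom identifiable. Two famous cases
where it is are binary forms of odd degree, by Sylvester \cite{Sy}, and
ternary quintics, by Hilbert \cite{Hi}. The list of all symmetric cases was
completed by Galuppi and Mella \cite{GM}.

The birational approach to the problem is due to Mella \cite{Me}. Generic
identifiability makes a tangential projection birational, and this can be
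ruled out by the Noether--Fano inequalities, provided that the singularities
of the corresponding linear system are under control. Casarotti and Mella
\cite{CM1} carried out this plan for partially symmetric tensors. They
exclude tangential weak defectiveness by \cite[Corollary 22]{CM2}, which
rests on the structure theory of contact loci, and then they analyse
infinitely near singularities on an auxiliary projection of the variety.
Here we give a direct proof of their theorem, in the following sharp form.

\begin{thm}\label{thm:main}
Let $n_i\geq1$ and $d_i>n_i+1$ for $i=1,\ldots,r$. The general tensor in
$$\Sym^{d_1}(\C^{n_1+1})\otimes\cdots\otimes\Sym^{d_r}(\C^{n_r+1})$$
is not identifiable, unless $r=1$ and it is a binary form of odd degree or a
ternary quintic.
\end{thm}

In \cite[Theorem 1]{CM1} it is further assumed that
$\lceil\prod\binom{n_i+d_i}{n_i}/(\sum n_i+1)\rceil>2\sum n_i$. The
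statement in the arXiv version lists no exceptions. However, binary forms of
odd degree at least $5$ and ternary quintics satisfy its hypotheses and are
identifiable, so they have to be excluded. Theorem~\ref{thm:main} covers
every other case. Massarenti and Mella \cite[Theorems 1.5 and 1.8]{MM} later
removed the rank assumption from the identifiability criterion of
\cite{CM2}, by a finer study of contact loci, and treated products of lines
without it.

Our proof retains the first step of \cite{Me}. Suppose that a tangential
projection of the $n$-dimensional variety $X$ has an inverse
$\psi:\p^n\dashrightarrow X$, and let $L=\cO_X(1)$. We show that $\psi$
turns a nonzero section of $K_X+L$ (vanishing at the points of tangency, if
$n=2$) into a nonzero section of $\cO_{\p^n}(-n)$, which is absurd.
Transporting adjoint forms is the classical idea behind the Noether--Fano
inequalities, see \cite{Co}. What we add is that the absence of poles
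follows from two short observations on the second fundamental form. No
theory of contact loci, of Mori fiber spaces or of singularities of pairs is
required. Beyond textbook facts, such as generic smoothness, we only quote
the trisecant lemma.

Section~\ref{sec:notation} fixes the notation.
Section~\ref{sec:second} contains the two observations. In
Section~\ref{sec:adjoint} we bound $h^0(K_X+L)$ for generically identifiable
varieties, see Theorem~\ref{thm:adjoint}, and deduce Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}

The ground field is $\C$, and points of a projective space are identified
with lines in the underlying vector space. Throughout, $X\subsetneq\p(V)$ is
a smooth, irreducible, non-degenerate projective variety of dimension $n$,
and $L=\cO_X(1)$. We write $\hX\subset V\setminus\{0\}$ for the cone over
$X$ and $\hT_x\subset V$ for its tangent space at a vector over $x\in X$.
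Thus $\dim\hT_x=n+1$.

\begin{dfn}
The \emph{generic rank} of $X$ is the least $g$ such that the sum map
$\hX^g\to V$ is dominant. The variety $X$ is \emph{generically identifiable}
if a general vector of $V$ is a sum of $g$ vectors of $\hX$ in only one way,
up to order.
\end{dfn}

If $X$ is generically identifiable, the sum map is dominant and generically
finite. So its differential at a general point is an isomorphism, that is
\begin{equation}\label{eq:direct}
V=\hT_{x_1}\oplus\cdots\oplus\hT_{x_g}
\qquad\text{for general }x_1,\ldots,x_g\in X.
\end{equation}
We assume \eqref{eq:direct} until the end of Section~\ref{sec:second}.

\begin{dfn}
Put $h=g-1$. For a general $A=(x_1,\ldots,x_h)\in X^h$ let
$$M_A=\hT_{x_1}\oplus\cdots\oplus\hT_{x_h},\qquad W=V/M_A,$$
and let $\pi:V\to W$ be the quotient map. The induced map
$\tau:X\dashrightarrow\p(W)=\p^n$ is the \emph{tangential projection}.
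\end{dfn}

An element $s\in W^*$ is a section of $\cO_{\p^n}(1)$. Composed with $\pi$,
it is also a section of $L$, vanishing to order at least two at each $x_i$.

\begin{dfn}
Choose holomorphic coordinates $u=(u_1,\ldots,u_n)$ on $X$ centered at $x_i$
and a holomorphic lift $\varphi_i(u)\in\hX$, so that $\hT_{x_i}$ is spanned
by $\varphi_i(0)$ and the derivatives $\partial_\xi\varphi_i(0)$,
$\xi\in\C^n$. The \emph{second fundamental form at $x_i$, modulo $M_A$}, is
the symmetric bilinear map
$$\beta_i:\C^n\times\C^n\to W,\qquad
\beta_i(\xi,\eta)=\pi\big(\partial_\xi\partial_\eta\varphi_i(0)\big).$$
We say that $X$ has \emph{no asymptotic directions} if, at the general point
$x_i$, we have $\partial_\xi^2\varphi_i(0)\notin\hT_{x_i}$ for every
$\xi\neq0$. This condition does not depend on the coordinates or on the
lift.
\end{dfn}

In the trivialization of $L$ given by $\varphi_i$, the Hessian of $s\in W^*$
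at $x_i$ is $s\circ\beta_i$.

\begin{rem}\label{rem:trisecant}
The trisecant lemma \cite[Proposition 2.6]{CC} says that the span of
$k\leq\codim X$ general points of $X$ contains no other point of $X$. It
applies to $A$, because $\codim X=h(n+1)$.
\end{rem}

\section{Properties of the second fundamental form}\label{sec:second}

The first observation concerns the base points of $\tau$ outside $A$. As in
the infinitesimal Bertini theorem \cite[Theorem 2.2]{CC}, we move the points
and differentiate.

\begin{lem}\label{lem:base}
For every $z\in X\cap\p(M_A)$ different from $x_1,\ldots,x_h$ there are an
index $i$ and a vector $\xi\neq0$ such that
$\beta_i(\xi,\C^n)\subset\pi(\hT_z)$.
\end{lem}

\begin{proof}
Take $y\in\hX$ over $z$ and write $y=\sum y_j$ with $y_j\in\hT_{x_j}$. By
Remark~\ref{rem:trisecant} there is an $i$ such that
$y_i=c\,\varphi_i(0)+\partial_\xi\varphi_i(0)$ with $\xi\neq0$.

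Partition the variety of pairs $(A',y')$, with $\dim M_{A'}=h(n+1)$ and
$y'\in\hX\cap M_{A'}$, into finitely many smooth locally closed pieces. By
generic smoothness, the projection of each piece to $X^h$ is a submersion at
all its points over the general point $A$. Hence every holomorphic arc
through $A$ lifts to an arc through $(A,y)$.

Given $\eta\in\C^n$, move $x_i$ along $u=t\eta$ and keep the other points
fixed. We get an arc $y(t)=\sum y_j(t)$ in $\hX$ through $y$, where
$y_j(t)\in\hT_{x_j}$ for $j\neq i$ and
$$y_i(t)=c(t)\varphi_i(t\eta)+(\partial_{\xi(t)}\varphi_i)(t\eta),
\qquad \xi(0)=\xi.$$
All these terms are holomorphic in $t$, because the tangent spaces are
independent. Differentiating at $t=0$ and applying $\pi$ gives
$\beta_i(\xi,\eta)=\pi(\dot y(0))\in\pi(\hT_z)$.
\end{proof}

The second observation is that the spaces $\beta_i(\xi,\C^n)$ are rarely
contained in a line. It follows by using the symmetry of second derivatives
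twice.

\begin{lem}\label{lem:sigma}
Assume that $n\geq2$ and that $X$ has no asymptotic directions. Then for
each $i$ the closed set
$$\Sigma_i=\{q\in\p(W)\mid
\beta_i(\xi,\C^n)\subset q\text{ for some }\xi\neq0\}$$
has codimension at least two in $\p(W)$.
\end{lem}

\begin{proof}
We first show that the quadrics $s\circ\beta_i$ have no common vertex.

\begin{claim}\label{cl:vertex}
If $\beta_i(\xi,\C^n)=0$, then $\xi=0$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $j\neq i$. Let $A'$ be obtained from $A$ by replacing $x_j$ with a
general nearby point $x'$, and let $\beta_i'$ be the second fundamental form
at $x_i$ modulo $M_{A'}$. Since $A$ is general, the kernel of $\beta_i$ has
locally constant dimension as $A$ varies. So we can choose $\xi'$ with
$\beta_i'(\xi',\C^n)=0$, in such a way that $\xi'\to\xi$ as $x'\to x_j$.
Then
$$\partial_\xi\partial_{\xi'}\varphi_i(0)\in M_A\cap M_{A'}
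=\bigoplus_{k\neq j}\hT_{x_k},$$
where the equality follows from \eqref{eq:direct} for the $g$ points
$x_1,\ldots,x_h,x'$. In the limit, the vector
$\partial_\xi^2\varphi_i(0)\in M_A$ has zero component in $\hT_{x_j}$. This
holds for all $j\neq i$, so $\partial_\xi^2\varphi_i(0)\in\hT_{x_i}$ and
therefore $\xi=0$.
\end{proof}

Let $R\subset\p^{n-1}$ be the set of those $[\xi]$ for which
$\beta_i(\xi,\C^n)$ is a line. By the Claim, $R$ is closed and $\Sigma_i$ is
its image under the morphism $[\xi]\mapsto\beta_i(\xi,\C^n)$. Suppose that
$\dim\Sigma_i\geq n-1$. Then $R=\p^{n-1}$ and, as $n\geq2$, the morphism is
not constant. For general $\xi$ and $\eta$ the vector
$\beta_i(\xi,\eta)=\beta_i(\eta,\xi)$ then lies on two distinct lines, so it
vanishes. Thus $\beta_i=0$, against the Claim.
\end{proof}

\begin{rem}
Claim~\ref{cl:vertex} is an infinitesimal form of non tangential weak
defectiveness. It replaces both the appeal to \cite[Corollary 22]{CM2} and
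the analysis of infinitely near singularities in \cite{CM1}. The device of
intersecting $M_A$ with $M_{A'}$ already appears, applied to contact loci,
in \cite[Lemma 16]{CM2}.
\end{rem}

\section{Adjoint forms and generic identifiability}\label{sec:adjoint}

The following fact is \cite[Theorem 2.1]{Me}, see also \cite{CMR} and
\cite[Corollary 4.5]{CR}. We include a proof for completeness.

\begin{prop}\label{prop:birational}
If $X$ is generically identifiable, then $\tau$ is birational.
\end{prop}

\begin{proof}
By \eqref{eq:direct} the map $\pi:\hX\to W$ is dominant and generically
finite. If $\tau$ is not birational, a general fiber of this map contains
two vectors $y\neq y'$, and the map is a local isomorphism at both. Choose
$a_i\in\hX$ over $x_i$, and parametrize $\hX$ near $a_i$ by
$c_i(w_i)=a_i+w_i+O(|w_i|^2)$, with $w_i\in\hT_{x_i}$. For $p\in\hX$ and
$w=\sum w_i\in M_A$ set
$$\Phi_\epsilon(p,w)=p+\sum_{i=1}^h\frac{c_i(\epsilon w_i)-a_i}{\epsilon}.$$
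This extends holomorphically to $\epsilon=0$, with $\Phi_0(p,w)=p+w$. The
map $\Phi_0$ sends $(y,0)$ and $(y',y-y')$ to $y$, and it is a local
isomorphism at these two points. By the implicit function theorem, for small
$\epsilon\neq0$ every $v$ near $y$ has a preimage under $\Phi_\epsilon$ near
each of them. This gives two decompositions
$$v+\sum a_i/\epsilon=p+\sum c_i(\epsilon w_i)/\epsilon$$
into $g$ vectors of $\hX$. They are different, because the summand of least
norm is $p$, which is close to $y$ in one and to $y'$ in the other. So
uniqueness fails on a nonempty Euclidean open subset of $V$, a
contradiction.
\end{proof}

We can now prove the general obstruction to identifiability.

\begin{thm}\label{thm:adjoint}
Assume that $X$ is generically identifiable, of generic rank $g$, and has no
asymptotic directions. Then
\begin{itemize}
\item[i)] $h^0(X,K_X+L)=0$ if $n\geq3$;
\item[ii)] $h^0(X,K_X+L)\leq g-1$ if $n=2$.
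\end{itemize}
\end{thm}

\begin{proof}
Suppose not. Then there is a nonzero $L$-valued $n$-form $\omega$ on $X$
and, if $n=2$, we may choose it vanishing at $x_1,\ldots,x_h$. By
Proposition~\ref{prop:birational} the map $\tau$ has an inverse
$\psi:U\to X$, where $U\subset\p^n$ is open with complement of codimension
at least two. Since $\tau\circ\psi$ is the identity, there is a nonzero
rational section $b$ of $\psi^*L\otimes\cO_U(-1)$ such that
$$\psi^*s=b\,s\qquad\text{for all }s\in W^*.$$
Here $s$ is a section of $L$ on the left and of $\cO_U(1)$ on the right. The
section $b$ is regular, as the linear forms $s$ have no common zero on $U$.

The quotient $\psi^*\omega/b$ is a nonzero rational section of
$K_{\p^n}\otimes\cO(1)=\cO(-n)$. We get a contradiction by showing that it
has no pole along any prime divisor $F$.

We may assume that $b$ vanishes along $F$, to order $m\geq1$. Let $q\in F$
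be a general point and $z=\psi(q)$. Since $b(q)=0$, every $s\in W^*$
vanishes at $z$, that is $z\in\p(M_A)$. By Lemma~\ref{lem:sigma}, $q$ lies
in no $\Sigma_i$. Trivialize $\cO(1)$ near $q$ and $L$ near $z$, using
$\varphi_i$ if $z=x_i$. For a holomorphic form near $q$, let $\mult_q$ be
the least order of vanishing at $q$ of its coefficients. As $q$ is general
in $F$, it suffices to prove that $\mult_q\psi^*\omega\geq m$. If
$s\in W^*$ vanishes at $q$, then $\mult_q(bs)\geq m+1$, hence
\begin{equation}\label{eq:ds}
\mult_q\psi^*(ds)\geq m\qquad\text{whenever }s(q)=0.
\end{equation}

\emph{Case 1: $z$ is none of the $x_i$.} Since $q$ lies in no $\Sigma_i$,
Lemma~\ref{lem:base} gives $\pi(\hT_z)\not\subset q$. Choose $s\in W^*$
vanishing on $q$ but not on $\pi(\hT_z)$. Then $ds\neq0$ at $z$, so near $z$
we can write $\omega=ds\wedge\theta$ with $\theta$ holomorphic. We conclude
by \eqref{eq:ds}.

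\emph{Case 2: $z=x_i$.} As $q$ is general, $\psi$ contracts $F$ to $x_i$,
and in the coordinates $u$ we have $\psi=t^\mu v$. Here $t$ is a local
equation of $F$, $\mu\geq1$, and $v=(v_1,\ldots,v_n)$ is holomorphic with
$\xi:=v(q)\neq0$. Since $q\notin\Sigma_i$, there is an $s\in W^*$ vanishing
on $q$ but not on $\beta_i(\xi,\C^n)$. Renumbering the coordinates, we may
assume that $s(\beta_i(\xi,e_1))\neq0$, where $e_1=(1,0,\ldots,0)$. Now
$$\frac{\partial s}{\partial u_1}=s(\beta_i(u,e_1))+O(|u|^2),$$
so the pullback of $\partial s/\partial u_1$ is $t^\mu$ times a unit.
Writing $\omega=f\,du_1\wedge\cdots\wedge du_n$, we have
$$\frac{\partial s}{\partial u_1}\,\omega
=f\,ds\wedge du_2\wedge\cdots\wedge du_n.$$
The pullback of $du_2\wedge\cdots\wedge du_n$ is divisible by
$t^{(n-1)\mu-1}$, because $\psi^*du_k=t^\mu dv_k+\mu t^{\mu-1}v_k\,dt$ and
$dt\wedge dt=0$. Together with \eqref{eq:ds} this yields
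$$\mult_q\psi^*\omega\geq m+(n-2)\mu-1+\mult_q\psi^*f.$$
The right hand side is at least $m$, since either $n\geq3$, or $n=2$ and
$f(x_i)=0$.
\end{proof}

It remains to apply this to partially symmetric tensors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tensors of rank one form the cone over the Segre--Veronese variety
$X=\p^{n_1}\times\cdots\times\p^{n_r}$, of dimension $n=\sum n_i$, embedded
by the complete linear system of $L=\cO(d_1,\ldots,d_r)$. In affine
coordinates centered at any point, the sections of $L$ include the squares
$u_k^2$. Such a section kills the tangent space, and takes the value
$2\xi_k^2$ on the second derivative in the direction $\xi$. So $X$ has no
asymptotic directions. Moreover
$$K_X+L=\cO(d_1-n_1-1,\ldots,d_r-n_r-1)$$
has nonzero sections. Suppose that $X$ is generically identifiable. Then
$n\leq2$ by Theorem~\ref{thm:adjoint}~i), and $h^0(L)=g(n+1)$ by
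\eqref{eq:direct}. Three cases are left.

If $X=\p^1$, then $d_1+1=2g$, so $d_1$ is odd.

If $X=\p^1\times\p^1$, Theorem~\ref{thm:adjoint}~ii) reads
$$(d_1-1)(d_2-1)\leq\tfrac13(d_1+1)(d_2+1)-1,$$
that is $2(d_1-2)(d_2-2)\leq3$. This forces $d_1=d_2=3$ and $3g=16$, which
is impossible.

If $X=\p^2$, Theorem~\ref{thm:adjoint}~ii) reads
$\binom{d_1-1}{2}\leq\frac13\binom{d_1+2}{2}-1$, that is
$(d_1-1)(d_1-5)\leq0$. So $d_1$ is $4$ or $5$. For $d_1=4$ we have $g=5$,
and the square of the conic through five general points is a nonzero linear
form on $V$ killing their tangent spaces, against \eqref{eq:direct}. Hence
$d_1=5$.
\end{proof}

\begin{rem}
When $\sum n_i\geq3$ the proof only uses $d_i\geq n_i+1$, so the general
tensor is not identifiable in this larger range. For $r=1$ and $n_1\geq3$
this recovers \cite[Theorem 1]{Me} without the Alexander--Hirschowitz
theorem. The bound in Theorem~\ref{thm:adjoint}~ii) is attained by ternary
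quintics, where $g=7$ and $h^0(K_X+L)=6$.
\end{rem}

\end{document}
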